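# SO(10) Operator Analysis to All Orders for the Atmospheric and Reactor Angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The SO(10) operator search of Cheng, Gill and Hall related $\nu_\mu\nu_\tau$ mixing to $V_{cb}$ through a Clebsch factor. It covered two generations, small angles and operators of dimension at most five, and none of its cases reaches the measured angle. We give an analysis for three generations that is exact in the angles and allows any number of adjoint vevs. It applies when the third generation mixes only through the down-type Higgs and the Yukawa matrices have nearest-neighbour form. Group theory confines the asymmetries of the off-diagonal entries to a lattice, and the data select exactly one lattice point for each of the two off-diagonal operators. Five parameters then describe ten observables. We find $\sin^2\theta_{23}=0.510$, $\sin^2\theta_{13}=0.0216$, $|V_{cb}|=0.0414$–$0.0418$, $|V_{td}/V_{ts}|=0.206$, and $y_\tau/y_b=1.33$ at the unification scale. Each lies within $1.5\sigma$ of the data.

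## 1 Introduction

Most fermion masses and mixing angles are now known to a few percent or better, and a unified theory of flavor can be tested at that level. The sharpest tests arise when a few operators dominate the Yukawa matrices, because ratios of entries are then fixed by group theory. Anderson et al. [1] developed this approach for the charged fermions in SO(10).

Cheng, Gill and Hall [2] extended it to neutrinos. They obtained

$$\theta_{\mu\tau}=\kappa\,|V_{cb}|\,\eta ,\tag{1.1}$$

where $\kappa$ is a Clebsch factor and $\eta$ a renormalization factor, and they listed the values of $\kappa$ for operators of dimension four and five. Their largest value, 15, gives about 0.5 radian. The measured angle lies between 0.73 and 0.87 radian [3].

Later work obtained a large angle from a lopsided charged-lepton matrix [4,5], from the interplay of charged-lepton and neutrino rotations [6], or from the type-II seesaw [7]. Relations among the angle, $V_{cb}$ and $m_s/m_b$ were found in [8]. Barr and Dorsner [9] showed that a lopsided entry also raises $m_\tau/m_b$, by a Clebsch-dependent amount. Clebsch factors for SO(10) operators of arbitrary dimension were computed in [10] and applied to mass ratios.

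The closest work is that of Berezhiani and Rossi [11], whose texture we use. They showed in SU(5) that an asymmetry between the 23 and 32 entries makes $V_{cb}$ small and $\theta_{23}$ large, and modifies $b$–$\tau$ unification. Their asymmetry was a free parameter, between 7 and 12. Their 12 block was symmetric and gave $\sin\theta_{13}=0.05$–$0.08$, which is now excluded. The asymmetry is also a fitted parameter in the recent quark analysis [12].

In this paper the asymmetries are Clebsch factors. We find all their possible values, at every operator dimension, and show that the data leave a single choice. To our knowledge this classification, the operators it selects and the resulting predictions are new.

We write Yukawa matrices with the doublets on the left. They are $\mathbf U,\mathbf D,\mathbf E$ for the charged fermions, and $\boldsymbol\lambda$ (Dirac) and $\boldsymbol\Lambda$ (Majorana) for the neutrinos. Our assumptions are as follows.

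(1) Supersymmetric SO(10) breaks to the MSSM, with small $\tan\beta$.

(2) The third generation is unmixed in $\mathbf U$, $\boldsymbol\lambda$ and $\boldsymbol\Lambda$, and contains the top quark and $\nu_3$. The light $2\times2$ blocks of these matrices are arbitrary, with small Dirac couplings.

(3) The 33 Dirac entries come from $O_1=16_3\,10\,16_3$.

(4) The matrices $\mathbf D$ and $\mathbf E$ each have the form

$$M=\begin{pmatrix}0&d&0\\ d'&0&b\\ 0&b'&a\end{pmatrix},\qquad |d|<|b| .\tag{1.2}$$

(5) In both matrices, one operator $O_2$ gives $b,b'$ and one operator $O_3$ gives $d,d'$. These belong to the class defined in Section 2.2 and may have any dimension.

Assumptions (1) and (3) are essentially those of [2], and (1.2) is the texture used there with the 22 entry set to zero. In [2], $O_2$ either avoids the down sector or shares its Higgs with $O_1$. Assumption (2) is a third possibility, in which $O_2$ contributes to the down sector alone.

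## 2 GUT Scale Predictions

Let $m_1<m_2<m_3$ be the singular values of $M$. Let $\ell_i$ be the modulus of the third component of the $i$-th normalized eigenvector of $MM^\dagger$. By assumption (2) these numbers are observables:

$$(\ell_1,\ell_2,\ell_3)=\begin{cases}(|V_{td}|,|V_{ts}|,|V_{tb}|)&\text{for }\mathbf D,\\ (|U_{e3}|,|U_{\mu3}|,|U_{\tau3}|)&\text{for }\mathbf E .\end{cases}\tag{2.1}$$

Nothing below depends on the light blocks of $\mathbf U$, $\boldsymbol\lambda$ or $\boldsymbol\Lambda$.

### 2.1 Yukawa Entries in Terms of Observables

We first show that the $m_i$ and $\ell_i$ determine $M$. Related inversion formulas for this texture are given in [13].

Rephasing rows and columns makes all five entries real and non-negative. With $h_1=d^2$ and $h_2=d'^2+b^2>h_1$,

$$H=MM^T=\begin{pmatrix}h_1&0&db'\\0&h_2&ab\\ db'&ab&a^2+b'^2\end{pmatrix}.\tag{2.2}$$

None of the five entries can vanish. The determinant $add'=m_1m_2m_3$ is nonzero. If $b$ or $b'$ vanished, $H$ would have an eigenvector with $\ell_i=0$, contrary to experiment.

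The characteristic polynomial $\chi(z)=\prod_i(z-m_i^2)$ of $H$ is

$$\chi(z)=(z-h_1)(z-h_2)(z-a^2-b'^2)-h_1b'^2(z-h_2)-a^2b^2(z-h_1).\tag{2.3}$$

The 33 element of $(z-H)^{-1}$ can be computed from the eigenvectors or as a cofactor. Equating the two,

$$\sum_i\frac{\ell_i^2}{z-m_i^2}=\frac{(z-h_1)(z-h_2)}{\chi(z)} .\tag{2.4}$$

Hence $h_1$ and $h_2$ are the roots of $z^2-Sz+\Delta$, where

$$S=\sum_i m_i^2(1-\ell_i^2),\qquad \Delta=\ell_1^2m_2^2m_3^2+\ell_2^2m_1^2m_3^2+\ell_3^2m_1^2m_2^2 .\tag{2.5}$$

Setting $z=h_1$ in (2.3) gives $b'$. The trace and determinant give the remaining entries:

$$d^2=h_1,\qquad b'^2=\frac{\chi(h_1)}{h_1(h_2-h_1)},\qquad a^2=\sum_i m_i^2-S-b'^2,$$

$$d'=\frac{m_1m_2m_3}{ad},\qquad b^2=h_2-d'^2 .\tag{2.6}$$

Conversely, the residues of (2.4) give the mixings in terms of the entries:

$$\ell_i^2=\frac{(m_i^2-h_1)(m_i^2-h_2)}{\prod_{k\ne i}(m_i^2-m_k^2)} .\tag{2.7}$$

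These formulas are exact. In particular the two asymmetries

$$w=b/b',\qquad r=d/d'\tag{2.8}$$

are measurable in each sector.

Assumption (3) already gives one relation among observables,

$$a_E^0=a_D^0 ,\tag{2.9}$$

where the superscript denotes the GUT scale. It holds whatever operators generate the off-diagonal entries.

### 2.2 Operators Contributing to the Off-Diagonal Entries

For $i<j$ we consider all operators

$$O=(P\,16_i)\ \Phi\ (Q\,16_j).\tag{2.10}$$

Here $P$ and $Q$ are products of any number of adjoint vevs along $X$, $Y$, $B-L$ or $T_{3R}$. Each vev is divided by a heavy mass or by $\langle45_X\rangle$. This is the class of [1,2] with no limit on the dimension. The field $\Phi$ is a 10, 120 or $\overline{126}$, and may be elementary or a product of fields. An adjoint vev multiplies each fermion by its charge, listed in Table 1.

| | $X$ | $Y$ | $B-L$ | $T_{3R}$ |
|---|---|---|---|---|
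| $q$ | 1 | 1 | 1 | 0 |
| $d^c$ | −3 | 2 | −1 | 1 |
| $l$ | −3 | −3 | −3 | 0 |
| $e^c$ | 1 | 6 | 3 | 1 |

*Table 1: Charges of the fields that enter $\mathbf D$ and $\mathbf E$.*

The coupling of $\Phi$ to two spinors is symmetric for the 10 and $\overline{126}$, and antisymmetric for the 120. Therefore (compare Eq. (2.17) of [10])

$$\begin{aligned}D_{ij}&=\phi_D\,P(q)\,Q(d^c), & D_{ji}&=\pm\phi_D\,P(d^c)\,Q(q),\\ E_{ij}&=\phi_E\,P(l)\,Q(e^c), & E_{ji}&=\pm\phi_E\,P(e^c)\,Q(l).\end{aligned}\tag{2.11}$$

The constants $\phi_D$ and $\phi_E$ depend on how the light doublet $H_d$ is embedded in $\Phi$. A 120 contains two down-type doublets, so the two constants are in general independent [10]. We leave them free. They cancel in the asymmetries.

### 2.3 The Clebsch Coefficients $w$ and $r$

The generator $T_{3R}$ annihilates $q$ and $l$. If it appeared in $P$ or $Q$, one entry of each pair in (2.11) would vanish, which was excluded in Section 2.1. So $P/Q\propto X^{n_X}Y^{n_Y}(B-L)^{k}$ with integer exponents.

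From Table 1, the ratio $|q/d^c|$ equals $\frac13,\frac12,1$ for $X,Y,B-L$ respectively. The ratio $|l/e^c|$ equals $3,\frac12,1$. Inserting these in (2.11) gives

$$\left|\frac{D_{ij}}{D_{ji}}\right|=3^{-n_X}\,2^{-n_Y},\qquad \left|\frac{E_{ij}}{E_{ji}}\right|=3^{\,n_X}\,2^{-n_Y}.\tag{2.12}$$

Every pair of integers $(n_X,n_Y)$ occurs, so this is the complete list at all dimensions. For $O_2$ it says

$$w_E^0/w_D^0=9^{\,n_X},\qquad w_E^0\,w_D^0=4^{-n_Y},\tag{2.13}$$

and for $O_3$ the same holds with $r$ in place of $w$. Each asymmetry taken alone can come arbitrarily close to any positive number. The pair cannot, and this is why the analysis remains predictive at unlimited dimension.

To see the connection with (1.1), drop the first generation. Then $bb'=m_2m_3$, and (2.5) becomes

$$m_3^2\ell_2^2+m_2^2\ell_3^2=w\,m_2m_3 .\tag{2.14}$$

Applying this to both sectors at the GUT scale gives

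$$\sin\theta_{\mu\tau}\simeq\kappa\,\sqrt{\frac{m_\mu m_b}{m_\tau m_s}}\ \sqrt{|V_{cb}|^2+\frac{m_s^2}{m_b^2}},\qquad \kappa=3^{\,n_X}.\tag{2.15}$$

Thus $\kappa$ is a power of three for every operator in the class. In the numerical work we use the exact formulas instead of (2.15).

## 3 The Renormalization Factors

### 3.1 Running of the Yukawa Matrices

At $\tan\beta=5$ the couplings $y_b$ and $y_\tau$ change the quantities of interest by about $10^{-3}$, and we omit them from the anomalous dimensions. With $t=\ln\mu$, the one-loop MSSM equations are then

$$16\pi^2\frac{d\mathbf D}{dt}=(\mathbf U\mathbf U^\dagger-G_D)\,\mathbf D,\qquad 16\pi^2\frac{d\mathbf E}{dt}=(\boldsymbol\lambda\boldsymbol\lambda^\dagger-G_E)\,\mathbf E ,\tag{3.1}$$

where $G_D$ and $G_E$ are flavor-blind gauge terms. By assumption (2), the matrices $\mathbf U\mathbf U^\dagger$ and $\boldsymbol\lambda\boldsymbol\lambda^\dagger$ are proportional to ${\rm diag}(0,0,1)$ once the light Yukawa couplings are dropped. The same structure holds at higher loops and below the superpartner scale. Hence

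$$\mathbf D(M_Z)=g_D\,{\rm diag}(1,1,z_t)\,\mathbf D^0,\qquad \mathbf E(M_Z)=g_E\,{\rm diag}(1,1,z_\nu)\,\mathbf E^0 .\tag{3.2}$$

The zeros of (1.2) survive, and so does assumption (2). We may therefore apply Section 2.1 directly at $M_Z$, using

$$w_D^0=z_t\,w_D,\qquad w_E^0=z_\nu\,w_E,\qquad r^0=r .\tag{3.3}$$

Let $R$ be the value of $y_\tau/y_b$ at the GUT scale obtained by the usual extrapolation, without neutrino couplings. Then $R=(m_\tau/g_E)\,(g_Dz_t/m_b)$, and (2.9) becomes

$$R\,\frac{a_E}{m_\tau}=z_\nu\,\frac{a_D}{m_b},\tag{3.4}$$

with entries and masses evaluated at $M_Z$.

### 3.2 Values of $z_t$ and $z_\nu$

We take the running parameters from [14], using its 2024 inputs. At $M_Z$,

$$\frac{m_e}{m_\tau}=2.79451\times10^{-4},\quad \frac{m_\mu}{m_\tau}=0.0588704,\quad \frac{m_d}{m_b}=9.448\times10^{-4},\quad \frac{m_s}{m_b}=0.018773 .\tag{3.5}$$

The CKM parameters quoted there give $|V_{td}|^2=7.360\times10^{-5}$ and $|V_{ts}|^2=1.6982\times10^{-3}$.

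The two-loop running of [14], for $\tan\beta=5$ and no threshold corrections, gives the following at the GUT scale:

- For superpartners at 3 TeV, $R=1.309\pm0.013$ and $y_\mu/y_s=4.33$.
- For superpartners at 10 TeV, $R=1.325\pm0.013$ and $y_\mu/y_s=4.31$.

By (3.2), $z_t$ is the ratio of $y_s/y_b$ at the GUT scale to its value at $M_Z$. This gives

$$z_t=0.948\ \ (3\ {\rm TeV}),\qquad z_t=0.964\ \ (10\ {\rm TeV}).\tag{3.6}$$

The neutrino coupling $y_\nu\simeq y_t\simeq0.5$ acts only above the right-handed neutrino mass. That mass is about $2\times10^{14}$ GeV for $m_{\nu_3}=0.05$ eV. We therefore use

$$z_\nu\simeq\exp\left(-\frac{0.25\,\ln 100}{16\pi^2}\right)=0.993 .\tag{3.7}$$

## 4 Discussion of Results

**The measured asymmetries.** For normal ordering, the global fit [3] with all atmospheric data gives $\sin^2\theta_{23}=0.480^{+0.025}_{-0.015}$ and $\sin^2\theta_{13}=0.02237^{+0.00052}_{-0.00060}$. Table 2 shows the result of inserting the central values in (2.5) and (2.6).

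| | $a$ | $b$ | $b'$ | $d$ | $d'$ | $w$ | $r$ |
|---|---|---|---|---|---|---|---|
| $\mathbf D$ | 0.9206 | 0.04564 | 0.3882 | 0.003627 | 0.005313 | $1/8.51$ | 0.683 |
| $\mathbf E$ | 0.7094 | 0.7024 | 0.08188 | 0.01254 | 0.001849 | 8.58 | 6.78 |

*Table 2: Entries at $M_Z$ reconstructed from the data, in units of $m_b$ and $m_\tau$.*

The quark asymmetries at the GUT scale are

$$1/w_D^0=8.97\pm0.15\ \ (3\ {\rm TeV}),\quad 8.82\pm0.15\ \ (10\ {\rm TeV}),\qquad r_D=0.683\pm0.015 .\tag{4.1}$$

**A relation independent of the operators.** Equation (2.6) gives $a_E/m_\tau=0.995\,|U_{\tau3}|$ throughout the allowed range of angles. With $a_D/m_b=0.921\pm0.002$, relation (3.4) reads

$$\cos\theta_{13}\cos\theta_{23}=0.925\,z_\nu/R .\tag{4.2}$$

This gives $\sin^2\theta_{23}=0.496\pm0.010$ for 3 TeV and $0.508\pm0.010$ for 10 TeV. It is the modified $b$–$\tau$ relation of [9,11] with all Clebsch factors and asymmetries eliminated in favor of observables. It does not use assumption (5).

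**Selection of the operators.** The $3\sigma$ ranges of [3] are $0.442<\sin^2\theta_{23}<0.579$ and $0.02065<\sin^2\theta_{13}<0.02398$. In units of $m_\tau$, equations (2.5) and (2.6) then give

$$1.2\times10^{-4}<h_1<1.83\times10^{-4},\qquad 0.455<h_2<0.591,\qquad 0.638<a<0.736 .$$

It follows that $7.7<w_E^0<10.4$ and $4.6<r_E<8.2$.

For the quarks we allow a factor of 1.5 in either direction, far more than the errors in (4.1). This means $0.074<w_D^0<0.17$ and $0.45<r_D<1.03$. Combining the two sectors,

$$\begin{aligned}45&<w_E^0/w_D^0<141, & 0.56&<w_E^0w_D^0<1.8,\\ 4.4&<r_E/r_D<18.3, & 2.0&<r_Er_D<8.5 .\end{aligned}\tag{4.3}$$

By (2.13), each ratio must be a power of 9 and each product a power of 4. Each interval contains exactly one such number, namely 81, 1, 9 and 4 in the order written. At any dimension, the only possibility is therefore

$$O_2:\ (n_X,n_Y)=(2,0),\qquad O_3:\ (n_X,n_Y)=(1,-1).\tag{4.4}$$

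Simple representatives are

$$O_2=16_2\left(\frac{45_X}{M}\right)^2\Phi\ 16_3,\qquad O_3=16_1\ \Phi'\,\frac{45_Y}{\langle45_X\rangle}\,16_2 .\tag{4.5}$$

The operators of [2] all have $|n_X|\le1$, so $O_2$ lies just beyond that search. Every operator pair satisfying (4.4) gives, up to phases,

$$\mathbf D^0=\begin{pmatrix}0&2x_D&0\\3x_D&0&y_D\\0&9y_D&a\end{pmatrix},\qquad \mathbf E^0=\begin{pmatrix}0&6x_E&0\\x_E&0&9y_E\\0&y_E&a\end{pmatrix}.\tag{4.6}$$

These five parameters must account for six masses and four mixing parameters.

**Solving for the mixings.** With $w$ and $r$ fixed, the three invariants of $H$ give

$$\begin{aligned}a^2+(1+w^2)b'^2+(1+r^2)d'^2&=T_1,\\ w^2b'^4+(1+r^2w^2)b'^2d'^2+r^2d'^4+(1+r^2)a^2d'^2&=T_2,\\ r\,a\,d'^2&=m_1m_2m_3,\end{aligned}\tag{4.7}$$

where $T_1=\sum_i m_i^2$ and $T_2=\sum_{i<k}m_i^2m_k^2$.

These equations have only one positive solution in each sector. To see this, set $m_3=1$. The second equation gives $w^2b'^4+r^2d'^4\le T_2$. Applying the Cauchy–Schwarz inequality to the first then gives

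$$a^2\ge T_1-\sqrt{T_2}\,\left[(w+1/w)^2+(r+1/r)^2\right]^{1/2}>0.35 .$$

On this range the third and first equations make $d'^2$ and $b'^2$ decreasing functions of $a^2$. In the second equation only the last term on the left increases with $a^2$, and its slope is $(1+r^2)d'^2/2<10^{-4}$. At any solution the first term exceeds $T_2/2$ and decreases with a slope larger than $2\times10^{-3}$ in magnitude. The left side is thus decreasing at every root, so there is at most one.

Table 3 lists the solutions, which can be checked by substitution in (4.7).

| | $w$ | $r$ | $a$ | $b$ | $b'$ | $d$ | $d'$ |
|---|---|---|---|---|---|---|---|
| $\mathbf E$ | $9/0.993$ | 6 | 0.68895 | 0.72271 | 0.079739 | 0.011970 | 0.0019950 |
| $\mathbf D$, 3 TeV | $1/8.532$ | $2/3$ | 0.92041 | 0.045557 | 0.38869 | 0.0035843 | 0.0053764 |
| $\mathbf D$, 10 TeV | $1/8.676$ | $2/3$ | 0.91905 | 0.045176 | 0.39195 | 0.0035869 | 0.0053803 |

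*Table 3: Solutions of (4.7) at $M_Z$ for the masses (3.5).*

Equations (2.7) and (3.4) now give the predictions in Table 4. For $V_{cb}$ we use $|V_{cb}|^2=1-|V_{tb}|^2-|V_{ub}|^2$, where the measured $|V_{ub}|$ enters as a 0.4% correction.

| Quantity | 3 TeV | 10 TeV | Data [3,14] |
|---|---|---|---|
| $\sin^2\theta_{23}$ | 0.510 | 0.510 | $0.480^{+0.025}_{-0.015}$ |
| $\sin^2\theta_{13}$ | 0.0216 | 0.0216 | $0.02237^{+0.00052}_{-0.00060}$ |
| $\lvert V_{cb}\rvert$ | 0.0418 | 0.0414 | $0.04193\pm0.00041$ |
| $\lvert V_{td}/V_{ts}\rvert$ | 0.2056 | 0.2061 | $0.2082\pm0.0022$ |
| $R$ | 1.327 | 1.325 | $1.309\pm0.013$ (3 TeV), $1.325\pm0.013$ (10 TeV) |

*Table 4: The five predictions. Quark mass errors contribute about $\pm0.0002$ to $V_{cb}$ and $\pm0.001$ to $V_{td}/V_{ts}$.*

Every prediction is within $1.5\sigma$ of the data. The two lepton angles depend only on charged-lepton masses and $z_\nu$. Setting $z_\nu=1$ changes them to 0.507 and 0.0214. Their origin is visible in the leading-order forms of (2.7) and (2.14):

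$$1-|U_{\tau3}|^2\simeq\frac{9m_\mu}{m_\tau},\qquad \sin^2\theta_{13}\simeq\frac{54\,m_e}{m_\tau|U_{\tau3}|}.\tag{4.8}$$

The atmospheric angle is obtained twice. It follows from $b$–$\tau$ running in (4.2) and from the muon mass in Table 4, and the two values agree.

**Higgs fields and the remaining parameters.** The solution has $y_E/y_D\simeq2.5$ and $x_E/x_D\simeq1.6$, which can be arranged if $\Phi$ and $\Phi'$ are two 120's. Assumption (2) requires that $H_u$ have no component in $\Phi$. At small $\tan\beta$, assumption (3) implies that only a small fraction of $H_d$ lies in the 10. This is what allows the dimension-six operator $O_2$ to compete with $O_1$ in the down sector.

Multiplets that overlap only with $H_u$ can supply the light blocks of $\mathbf U$ and $\boldsymbol\lambda$. Together with $\boldsymbol\Lambda$, these blocks accommodate $m_u$, $m_c$, $V_{us}$, $\theta_{12}$, the CP phases and the neutrino masses. None of these is predicted, and fitting them does not affect (2.1).

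**Theoretical uncertainties.** The following are estimates of effects left out of Table 4.

- Supersymmetric thresholds that are diagonal in flavor rescale the rows of $\mathbf D$ and $\mathbf E$. In the notation of [14], they multiply the predicted $R$ by $(1+\eta_\tau)/(1+\eta_b)$, and $|V_{cb}|$ by about $[(1+\eta_q)/(1+\eta_b)]^{0.6}$. The agreement requires these corrections to be at most a few percent.
- Running above the GUT scale and higher orders in $\langle45_X\rangle/M$ may shift the asymmetries at the percent level. A 1% shift in $w_E$ moves $\sin^2\theta_{23}$ by 0.005 and $\sin^2\theta_{13}$ by 0.0003.
- If the top quark or $\nu_3$ is rotated by an angle $\epsilon$ from the third axis, each $\arccos\ell_i$ changes by at most $\epsilon$.
- A 22 entry $c$ in (1.2) changes $bb'$ by a fraction of order $|c|/m_2$. The charm mass must therefore not come from the 10 of $O_1$.

## 5 Conclusion

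Under the five assumptions of Section 1, the operator search can be completed at all dimensions and without a small-angle approximation. The list of cases in [2] is replaced by the two-integer formula (2.12), and the data leave only the solution (4.4). It relates the atmospheric angle to $V_{cb}$ through (2.15) with $\kappa=9$. It also gives the reactor angle, $V_{td}/V_{ts}$ and the $b$–$\tau$ ratio.

The texture is an assumption, and we have not constructed a family symmetry or Higgs potential that enforces it. Uniqueness holds within the class (2.10), and need not survive if vevs in other directions or several operators per entry are allowed. The four integers were chosen using the data. The evidence for (4.6) is that lattice points spaced by factors of 9 and 4 reproduce all four mixing parameters within their errors, together with a fifth relation that involves no choice of integers.

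The lepton angles provide the cleanest future test. A measurement of $\sin^2\theta_{23}$ at 0.47 or 0.56 with an error of 0.005 would exclude (4.6). By (4.4), it would also exclude every other pair of operators in the class, whatever their dimension.
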